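\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{q}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GO}{{\rm GO}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bG}{\overline{G}}
\newcommand{\preg}{\pi_1^{reg}}
\renewcommand{\tilde}{\widetilde}

\begin{document}
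\title[$\pi_1$ of smooth loci of threefold singularities]{Classification of $\pi_1$ of Smooth Loci of Threefold Singularities of Klt Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regional fundamental group of a singularity of klt type is finite. We determine exactly which finite groups occur in dimension three, both when an orbifold boundary is allowed and when it is not.
\end{abstract}

\maketitle

\section{Introduction}
Let $x\in X$ be a normal singularity over $\C$ and $\Delta=\sum(1-\frac1{n_i})\Delta_i$ a divisor with standard coefficients. We say that $(X,\Delta;x)$ is {\it of klt type} if $(X,\Delta+\Delta')$ is klt for some effective $\Q$-divisor $\Delta'$. Its {\it regional fundamental group} $\preg(X,\Delta;x)$ is the quotient of $\pi_1(U^{sm}\setminus{\rm Supp}\,\Delta)$ by the $n_i$-th powers of the loops around the $\Delta_i$, where $U$ is a small neighborhood of $x$. For $\Delta=0$ this is just $\pi_1(U^{sm})$. These groups are finite by a theorem of Braun \cite{braun}, which followed \cite{xu2} and \cite{tx}. In dimension two they are the finite subgroups of $\GL_2(\C)$, and for $\Delta=0$ those without reflections (cf. \cite{Br}).

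The classification in dimension three was posed as a problem by Moraga \cite[Problem 4.42]{moraga}. We solve it here for singularities of klt type. (For an arbitrary klt pair $(X,B)$ the group is defined by rounding $B$ down to standard coefficients. This gives the same class of groups, as one sees by taking for $N\Delta'$ a general member of $|-N(K_X+\Delta)|$.)

The closest earlier work is that of Xu \cite{xu} on $\pi_1$ of smooth loci of log del Pezzo surfaces. For klt singularities the Jordan property is known \cite{bfms}, as are bounds for abelian $p$-groups \cite{kz} and a description in the presence of a torus action of complexity one \cite{bm}. See also \cite{glm} for log Calabi--Yau surfaces and \cite{fm} for log canonical singularities.

As in \cite{xu2} and \cite{bfms}, we let the group act on a Koll\'ar component of the universal cover. This is a rational surface, and the conormal direction gives a line bundle on it. We are led to the following notions.

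\begin{defn}
A {\it model} of a finite group $G$ is a smooth projective rational surface $S$ with a $G$-action, together with a $G$-linearized line bundle $L$ such that $G$ acts faithfully on the complement $L^\times$ of the zero section. The kernel $Z$ of the action on $S$ is then central and cyclic. We write $m=|Z|$ and $\bG=G/Z$. An irreducible curve on $S$ is a {\it mirror} if it is fixed pointwise by a noncyclic subgroup of $G$.
\end{defn}

There are three things to do:
\begin{enumerate}
\item find the restrictions on a model which comes from a singularity;
\item reduce these models to a short list, keeping track of the mirrors;
\item from each model on the list, build a cone with simply connected smooth locus.
\end{enumerate}

A conic bundle $\pi:S\to\P^1$ with singular fibers is {\it exceptional} if it has two disjoint sections of equal self-intersection whose union meets every component of every fiber. We write $\Aut(S,\pi)$ for the automorphisms permuting the fibers. The automorphism groups of del Pezzo surfaces and of exceptional conic bundles are listed in \cite[Sections 5.2 and 6]{dol}.

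\begin{thm}\label{main}
A finite group is the regional fundamental group of a three-dimensional singularity $(X,\Delta;x)$ of klt type if and only if it is isomorphic to a subgroup of one of the following:
\begin{enumerate}
\item $\GL_3(\C)$, $\GO_4(\C)$ or $\GL_2(\C)\times\PGL_2(\C)$;
\item $\C^*\times{\rm O}_2(\C)\times\PGL_2(\C)$ or $\C^*\times({\rm O}_2(\C)\wr S_2)$;
\item $\C^*\times\Aut(S)$ for a del Pezzo surface $S$ of degree at most $6$, or $\C^*\times\Aut(S,\pi)$ for an exceptional conic bundle;
\item $\GL_2(\C)\times_{\PGL_2(\C)}\Aut(S,\pi)$, where $\pi$ is an exceptional conic bundle or a conic bundle on a del Pezzo surface of degree $2$ or $4$.
\end{enumerate}
\end{thm}

The case $\Delta=0$ is more delicate, and is best stated geometrically.

\begin{defn}
A model is {\it standard} if it has one of the following types.
\begin{enumerate}
\item[(I)] $S=\P^2$ or $\P^1\times\P^1$, and $L$ is primitive in $\Pic(S)$.
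\item[(II)] $S$ is a del Pezzo surface of degree at most $6$.
\item[(III)] $S=\P^1\times\P^1$ and $G$ preserves the toric boundary.
\item[(IV)] $S\to\P^1$ is a $G$-conic bundle with an invariant pair of disjoint sections $s_0,s_\infty$, whose union meets every component of every fiber.
\end{enumerate}
A model of type (I) is {\it admissible} if $G$ acts freely in codimension one on $L^\times$. A model of type (II) or (III) is {\it admissible} if it has no mirrors. A model of type (IV) is {\it admissible} if all mirrors other than $s_0,s_\infty$ lie in fibers, and
\begin{enumerate}
\item[$(*)$] no subgroup $(\Z/p)^3\subset G$, $p$ prime, has a fixed point on $S$.
\end{enumerate}
\end{defn}

\begin{thm}\label{main2}
A finite group is $\preg(X;x)$ for a three-dimensional singularity $x\in X$ of klt type, with $\Delta=0$, if and only if it has an admissible standard model.
\end{thm}

In dimension two the only nontrivial perfect group which occurs is $\SL_2(\F_5)$. The analogue is as follows.

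\begin{cor}\label{perfect}
The nontrivial perfect groups in Theorem \ref{main} are
$$A_5,\quad \SL_2(\F_5),\quad \PSL_2(\F_7),\quad 3.A_6,\quad \SL_2(\F_5)\circ\SL_2(\F_5),\quad \SL_2(\F_5)\times A_5,$$
where $\circ$ is the central product. Exactly the first five occur with $\Delta=0$.
\end{cor}

These theorems describe the fundamental groups themselves, and not only their quotients. For example, $A_6$ acts freely in codimension one on $\C^3/\mu_3$, but it does not occur. We do not determine the subclass obtained by requiring $K_X+\Delta$ itself to be $\Q$-Cartier; see (\ref{last}).

Several ideas below come from \cite{xu}: the obstruction given by cycles of fixed curves, the exclusion of a configuration by estimating discrepancies, and the use of blow-ups of general orbits followed by contractions. Mirrors play here the role of the fixed curves there. The description of conic bundles with an action of the Klein four group follows \cite[Section 5]{dol}.

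\section{Local and Global Tools}

A model can be pulled back or pushed forward along a birational $G$-morphism of smooth surfaces. We may also tensor $L$ with any $\bG$-linearized line bundle, for instance $K_S$. We often write line bundles additively.

Every mirror is a {\it $p$-mirror} for some prime $p\mid m$, that is, it is fixed pointwise by a subgroup $(\Z/p)^2$. An element of order $p$ outside $Z$ which fixes it pointwise is called a {\it reflection} of this mirror. Mirrors are smooth, and any two meet transversally, since a finite group can be linearized at a fixed point.

\begin{lemma}\label{local}
Condition $(*)$ is preserved by birational $G$-maps of models. If it holds, then:
\begin{enumerate}
\item if $g,h\in G$ have prime order $p\mid m$ and a common fixed point, their images in $\bG$ do not generate $(\Z/p)^2$;
\item if two $p$-mirrors $C,C'$ meet at $y$, their reflections $g,h$ do not commute in $\bG$, and $g(C')$ is a third mirror through $y$.
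\end{enumerate}
\end{lemma}
\begin{proof}
An abelian group fixing a point also fixes a point on the exceptional curve of its blow-up, which gives the first claim. The stabilizer of $y$ acts faithfully on $T_yS\oplus L_y$. So if (1) failed, $g$, $h$ and the $p$-torsion of $Z$ would generate $(\Z/p)^3$. In (2), $g$ and $h$ do not commute by (1). If $g$ preserved $C'$, both would be diagonal in the basis given by the tangents to $C$ and $C'$.
\end{proof}

A normal projective surface $S$ is {\it of Fano type} if there is a klt pair $(S,\Theta)$ with $-(K_S+\Theta)$ ample. This property passes to the minimal resolution and to images under birational morphisms.

\begin{lemma}\label{big}
Let $S$ be smooth and of Fano type. Every negative curve on $S$ is smooth and rational. If $C_i$ are distinct curves with $C_i^2\le -n\le-2$, then $-K_S-(1-\frac2n)\sum C_i$ is big.
\end{lemma}
\begin{proof}
Let $C^2<0$ and let $\theta$ be the coefficient of $C$ in $\Theta$. Then
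$$0>(K_S+\theta C)\cdot C=2p_a(C)-2-(1-\theta)C^2.$$
So $p_a(C)=0$ and $\theta>1+2/C^2$. The divisor in question is thus the sum of an ample and an effective one.
\end{proof}

\begin{prop}\label{kollar}
Let $G=\preg(X,\Delta;x)$, where $(X,\Delta;x)$ is three-dimensional and of klt type. There is a $G$-surface $S_0$ of Fano type whose minimal resolution carries a model $(\tilde S,L)$ with the following properties.
\begin{enumerate}
\item If $S_0$ is smooth and a prime $\ell$ divides the class of every $G$-invariant divisor on it, then $\ell$ does not divide $L$.
\item If $\Delta=0$, every mirror on $\tilde S$ is exceptional over $S_0$, and $(*)$ holds.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\tilde X\to X$ be the normal $G$-cover corresponding to the finite group $G$. It is algebraic after passing to an \'etale neighborhood of $x$. It is of klt type, and its smooth locus is simply connected near the point $\tilde x$ over $x$. Pulling back a Koll\'ar component of $(X,\Delta+\Delta')$ (\cite[Lemma 1]{xu2}, \cite[Lemma 2.13]{lx}), we get a birational $G$-morphism $Y\to\tilde X$, an isomorphism off $\tilde x$, whose fiber over $\tilde x$ is a prime divisor $S_0$ with $(Y,S_0)$ plt and $-S_0$ relatively ample. By adjunction $S_0$ is of Fano type. The conormal space at the generic point of $S_0$ is a line over $\C(S_0)$ with a faithful semilinear $G$-action. Let $L$ be the reflexive hull of the $\sO_{\tilde S}$-submodule generated by the orbit of a nonzero vector.

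(1) Replace $\tilde X$ by a small contractible Stein neighborhood. Since $Y$ and $\tilde X$ have rational singularities, the exponential sequence gives $\Pic(Y)=H^2(S_0,\Z)=\Pic(S_0)$. Let $k>0$ be minimal such that $kS_0$ is Cartier off a finite set. The restriction of $\sO_Y(-kS_0)$ extends to a line bundle on $S_0$, which differs from $kL$ by an invariant divisor. If $\ell$ divides $L$, this bundle is $\ell H$ for some $H\in\Pic(Y)$. Then $H$ is torsion on $Y\setminus S_0=\tilde X\setminus\tilde x$. This space is simply connected, so $H$ is trivial on it. Hence $H=\sO_Y(-jS_0)$ with $jS_0$ Cartier and $\ell j=k$, contradicting the choice of $k$.

(2) Now $G$ acts freely in codimension one on $\tilde X$. Suppose that $A=(\Z/p)^2$ fixes a curve $C\subset S_0$ pointwise. Take an $A$-invariant transversal surface $T\subset Y$ at a general point of $C$. As $(T,T\cap S_0)$ is plt, $T$ is a cyclic quotient of $\C^2$ and $T\cap S_0$ is the image of an axis. The lifts of $A$ to $\C^2$ preserve this axis, so they can be simultaneously diagonalized. Thus $A$ is the $p$-torsion of the torus of $T$, and a nontrivial element of $A$ fixes the other axis. Varying $T$, we find a fixed divisor other than $S_0$, which is impossible.

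So the mirrors on $\tilde S$ are exceptional over klt points. They are smooth rational curves, and their dual graph is a forest. Suppose that $A=(\Z/p)^3$ fixes $y\in\tilde S$. Diagonalizing $A$ on $T_y\tilde S\oplus L_y$, we find two $A$-invariant mirrors through $y$. Each of them contains a second fixed point of $A$, to which the same applies. This produces a cycle of mirrors, a contradiction.
\end{proof}

The next lemma is also needed for singular surfaces, where a divisor class means a line bundle on the smooth locus. If $g$ fixes a curve pointwise, its {\it weight} on a linearized class is the scalar by which it acts on the fibers along that curve.

\begin{lemma}\label{choose}
Let $S$ be a normal projective $G$-surface with $\Cl(S)$ free of finite rank, carrying a $G$-linearized class $L$ on which $Z$ acts faithfully. Suppose that for every prime $p\mid|G|$ there is a $G$-linearized class $L_p$, not divisible by $p$, on which, in case $p\nmid m$, all weights of elements of order $p$ are nontrivial. (The class $K_S$ qualifies whenever $p$ does not divide it.)

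Then $L$ can be replaced by a primitive class. If $S$ has no mirrors, we can also arrange that $G$ acts freely in codimension one on $L^\times$.
\end{lemma}
\begin{proof}
A group is not the union of two proper subgroups. So for $p\mid m$ we may assume that the $p$-torsion of $Z$ acts nontrivially on $L_p$. Put $L'=\sum e_pL_p$, where $e_p$ is $1$ modulo $p$ and $0$ modulo the other primes dividing $|G|$. Then $Z$ acts faithfully on $L'$. If there are no mirrors, an element of order $p\mid m$ which fixes a curve pointwise lies in $Z$. So in this case all weights of elements of prime order on $L'$ are nontrivial.

Write $L'=rH$ with $H$ primitive. Then $r$ is prime to $|G|$ and $H$ is invariant. The class $|G|H=\sum g^*H$ is linearizable, so $|G|^2H$ has a linearization with trivial weights. If $rr'=1+j|G|^2$, then $H=r'L'-j|G|^2H$ has the required linearization.
\end{proof}

Many cases will be disposed of by changing the surface altogether.

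\begin{lemma}\label{central}
Let $K\subset G$ be a central subgroup generated by two elements, with $P=G/K\subset\PGL_2(\C)$. Then $G$ embeds in $\GL_2(\C)\times\C^*$ or $\PGL_2(\C)\times(\C^*)^2$, and has a model of type {\rm (IV)}. This model is admissible if the preimage of each cyclic subgroup of $P$ is generated by two elements, in particular if $K$ is cyclic.

Such a $K$ exists if $G$ preserves a point or a smooth rational curve on some model. If that model satisfies $(*)$, the new model is admissible.
\end{lemma}
\begin{proof}
Embed $K$ in $(\C^*)^2$ and push out the extension. The group $H^2(P,\C^*)$ has order at most $2$, and is generated by the class $\beta$ coming from $\GL_2(\C)$. After an automorphism of $(\C^*)^2$ our class is $(\beta,0)$ or $(0,0)$, which gives the embeddings. Let $\GL_2(\C)$ act on $\F_1$, respectively $\PGL_2(\C)\times\C^*$ on $\P^1\times\P^1$, and let the last factor $\C^*$ scale the trivial line bundle. The only horizontal curves that can be mirrors are the two invariant sections. Every point stabilizer has cyclic image in $P$. This gives the claim on admissibility.

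If $G$ fixes a point, blow it up. If $G$ preserves a smooth rational curve $C$, let $K$ be the subgroup fixing $C$ pointwise. It acts on the normal bundle of $C$ and on $L|_C$ by two $G$-invariant characters, which are jointly faithful. So $K$ is central with two generators. The preimage of a cyclic subgroup of $G/K$ is abelian and fixes a point of $C$, so under $(*)$ it has two generators.
\end{proof}

\section{Birational Classification of the Models}

Fix $G$ and $(\tilde S,L)$ as in (\ref{kollar}). In this section we show that $G$ has a standard model, which is admissible if $\Delta=0$. All arguments about mirrors concern only the case $\Delta=0$, and are to be skipped otherwise. In that case $(*)$ holds, and the mirrors on $\tilde S$ are smooth rational curves of self-intersection at most $-2$, forming a normal crossing divisor without cycles.

By a {\it contraction} we mean a smooth $G$-surface $S$ with a birational $G$-morphism $\tilde S\to S$. It is of Fano type, and we push $L$ forward to it. By the equivariant minimal model program (cf. \cite[Section 3]{dol}), some contraction is a del Pezzo surface with $\Pic(S)^G\cong\Z$, or a conic bundle with $\Pic(S)^G\cong\Z^2$. We call such contractions {\it minimal}. We first remove the mirrors from the del Pezzo case.

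\begin{prop}\label{remove}
Let $\Delta=0$. Then either {\rm (\ref{central})} gives an admissible model, or some minimal contraction is a conic bundle, or some minimal contraction has no mirrors.
\end{prop}
\begin{proof}
Assume that none of these holds. Let $S$ be a minimal contraction. It is a del Pezzo surface, of degree $d\geq2$ because $G$ fixes no point. Let $B$ be the sum of a $G$-orbit of $p$-mirrors. Then $B\equiv-bK_S$ is ample, hence connected, and it is reducible by (\ref{central}). By (\ref{local}) each singular point $y$ of $B$ has multiplicity $k_y\ge3$, so it is blown up in $\tilde S$. Let $C$ be a component of $B$, let $\nu$ be the number of singular points of $B$ on $C$, and put $\delta=-K_S\cdot C=C^2+2$. Computing $B\cdot C$, we get
\begin{equation}\label{count}
b\delta=\delta-2+\sum_{y\in C}(k_y-1).
\end{equation}
If $\nu>\delta$, then $b\ge3$ and the components of $B$ have self-intersection at most $-3$ on $\tilde S$. By (\ref{big}), $-K_S-\frac13B$ would be big, which is absurd. So $\nu\le\delta$.

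Suppose that $d=9$. Then $B$ consists of lines and $\nu\le3$. The lines are not concurrent, as $G$ fixes no point. Joining a singular point to a line not containing it, we see that $\nu=3$ and that all $k_y=3$. So $B$ is the Fano configuration of seven lines, which does not exist over $\C$. Hence $d\le8$.

Next we show that $p=2$. Suppose that $p$ is odd. For $d=8$ or $6$, a curve fixed by an element of order $p$ is a fiber of a ruling, respectively a side of the hexagon, and no three such curves meet. For $3\le d\le5$, the subgroup of $\Aut(S)$ generated by the elements of odd order has abelian Sylow $2$-subgroups, by the lists in \cite[Section 6]{dol}. But two noncommuting reflections of odd order generate a primitive subgroup of $\GL_2(\C)$, and this contains $Q_8$. For $d=2$, $C$ would lie over a pointwise fixed line in $\P^2$. Such a line is transversal to the smooth invariant branch quartic, so $C$ would have genus $1$.

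Choose $(S,B)$ so that the number of mirrors on $S$ is minimal, and then so that $b$ is minimal. Let $k=\max k_y$. From (\ref{count}) and $\nu\le\delta$ we get $k>b$. Let $S'\to S$ be the blow-up of an orbit $O$ of points of multiplicity $k$. It is again a contraction. Denote by $E$ the exceptional divisor and by $B'$ the birational transform of $B$. Then
\begin{equation}\label{link}
-bK_{S'}\equiv B'+(k-b)E.
\end{equation}
The degree of $-K_{S'}$ is $1$ on the components of $E$, and $\delta-|O\cap C|\ge0$ on those of $B'$.

If $|O\cap C|<\delta$, then $-K_{S'}$ is ample. By assumption, the second $G$-extremal ray of $S'$ gives a birational morphism to another minimal del Pezzo contraction $S''$. By the above, all mirrors on $S''$ are $2$-mirrors. A component of $E$ is not a $2$-mirror, by (\ref{local})(2), since it is preserved by the reflections of the mirrors which cross it. So either $B'$ is contracted and $S''$ has fewer mirrors, or $S''$ has no more mirrors than $S$ and (\ref{link}) shows that $b$ has decreased. Both contradict our choice.

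Hence $|O\cap C|=\nu=\delta$. Now $O={\rm Sing}\,B$, the divisor $B'$ is a disjoint union of $(-2)$-curves, and $-K_{S'}$ is nef and big. Let $D$ be twice a component of $E$ plus the $k$ components of $B'$ meeting it. Then $D^2=2k-4$ and $-K_{S'}\cdot D=2$, so $(2k-4)K_{S'}^2\le4$ by the Hodge index theorem. If $K_{S'}^2=1$, then $G$ fixes the base point of $|-K_{S'}|$, and (\ref{central}) applies. So $K_{S'}^2=2$ and $k=3$. Let $N$ be the number of components of $B$. We have
$$d=|O|+2,\qquad b\delta=3\delta-2,\qquad bd=N\delta=3|O|.$$
These give $d=3\delta$ and $|O|=3\delta-2$. As $|O|>1$ and $d\le8$, we get $\delta=2$, $|O|=4$ and $N=6$.

View the points of $O$ as vertices and the components of $B$ as edges. This graph is connected, trivalent and edge-transitive, so it is the complete graph on $\{1,2,3,4\}$. The reflection of $C_{12}$ swaps $C_{13}$ and $C_{14}$, by (\ref{local})(2). So it acts nontrivially on the rational curve $C_{34}$. It then commutes with the reflection of $C_{34}$ and shares a fixed point with it. This contradicts (\ref{local})(1).
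\end{proof}

From now on $S$ is a minimal contraction. If $\Delta=0$ and $\Pic(S)^G\cong\Z$, we assume that $S$ has no mirrors.

\medskip
\noindent{\bf The Case of a del Pezzo Surface of Degree $\le6$ with $\Pic(S)^G\cong\Z$}

Here $\Pic(S)^G=\Z K_S$, so we have a model of type (II) with $L=\sO_S$.

\medskip
\noindent{\bf The Case $\mathbf{S=\P^2}$}

The primitive finite subgroups of $\PGL_3(\C)$ are $A_5$, $\PSL_2(\F_7)$, $A_6$, the Hessian group of order $216$, and its subgroups $(\Z/3)^2:\Z/4$ and $(\Z/3)^2:Q_8$ (see \cite[Theorem 4.8]{dol}).

\begin{lemma}\label{rigid1}
If $\bG$ contains $H=A_6$ or $H=(\Z/3)^2:Q_8$, then $\tilde S=S_0=\P^2$.
\end{lemma}
\begin{proof}
A subgroup of $H$ of index less than $9$ contains an irreducible $(\Z/3)^2$, or is an $A_5$ of index $6$. So all $H$-orbits of points and of lines have at least $9$ elements. If $\tilde S\neq\P^2$, the blow-up $S'$ of some orbit is of Fano type, with $K_{S'}^2\le0$. Then $-K_{S'}$ is big but not nef, so there is a negative curve $C$ with $K_{S'}\cdot C>0$. By (\ref{big}), $C$ is smooth and rational, $C^2\le-3$, and the $H$-orbit of its image in $\P^2$ has total degree less than $9$. The image is therefore not a line, and the orbit has at most four members. So $(\Z/3)^2$ acts faithfully on $C\cong\P^1$, which is impossible.
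\end{proof}

If $3\mid m$ and $3\nmid\deg L$, then (\ref{choose}) gives a model of type (I). The groups in (\ref{rigid1}) always fall under this case. Indeed, they do not lift to $\GL_3(\C)$, so every $\bG$-linearized line bundle has degree divisible by $3$. Then $3\nmid\deg L$ by (\ref{kollar})(1), and $3\mid m$ because $mL$ is $\bG$-linearized.

In the remaining cases $3\mid\deg L$ or $\sO(1)$ is $\bG$-linearizable, so we can take $L=\sO_S$.
\begin{enumerate}
\item[$\bullet$] If $\bG$ is intransitive, apply (\ref{central}).
\item[$\bullet$] If $\bG$ preserves a triangle, blow up its vertices to get type (II). An element fixing an exceptional curve pointwise also fixes the opposite side pointwise, so no mirror appears.
\item[$\bullet$] If $\bG=A_5$ or $\PSL_2(\F_7)$, then $\sO(1)$ is linearizable and no element of order $3$ in $\bG$ fixes a curve. So (\ref{choose}), with $L_3=\sO(1)$, gives type (I).
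\item[$\bullet$] If $\bG=(\Z/3)^2:\Z/4$, it has an orbit consisting, in suitable coordinates, of the coordinate points and the points $(1,\zeta,\zeta^2)$ with $\zeta^3=1$. These six points are in general position, and their blow-up is of type (II). The stabilizer $S_3$ of each point acts faithfully on the exceptional curve, so no mirror appears.
\end{enumerate}

\medskip
\noindent{\bf The Case $\mathbf{S=\P^1\times\P^1}$}

Let $\bG^0\subset\bG$ be the subgroup preserving each ruling. Let $P_1,P_2$ be its projections to the two factors $\PGL_2(\C)$, and $N_1,N_2$ its intersections with them. Then $P_1/N_1\cong P_2/N_2$. We call $A_4$, $S_4$ and $A_5$ {\it platonic}. If both $P_i$ are platonic, then either both $N_i$ are trivial, or each $N_i$ contains a Klein four group $V_i$.

\begin{lemma}\label{rigid2}
If both $P_i$ are platonic and the $N_i$ are nontrivial, then $\tilde S=S_0=\P^1\times\P^1$.
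\end{lemma}
\begin{proof}
Either both $N_i$ contain $A_4$, or both are Klein four groups. In either case we can choose the $V_i$ and $(g_1,g_2)\in\bG^0$ with $\langle V_i,g_i\rangle\cong A_4$. Suppose that a point $(a,b)$ is blown up in $\tilde S$. If $b$ has trivial stabilizer in $V_2$, then $\{a\}\times\P^1$ has self-intersection at most $-4$ on $\tilde S$, and has at least four translates. This contradicts (\ref{big}). The same goes for $a$.

So $a$ and $b$ each lie in the $A_4$-orbit of length $6$. After moving $b$ by $V_2$, we can identify the two factors so that $V_1=V_2$, $g_1=g_2$ and $a=b$. The diagonal then contains six blown-up points. So its four $V_2$-translates have self-intersection at most $-4$ on $\tilde S$. Their sum is $-2K_S$, again contradicting (\ref{big}).
\end{proof}

In the situation of (\ref{rigid2}), every $\bG$-linearized line bundle is divisible by $2$, because $V_1\times V_2\subset\bG$. As for $\P^2$, we deduce that $2\nmid L$ and $2\mid m$. There are no mirrors as $S=S_0$, and (\ref{choose}) gives type (I).

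Suppose that the $P_i$ are platonic and the $N_i$ are trivial. If $\bG=\bG^0$, apply (\ref{central}) with $K=Z$. If the isomorphism $P_1\cong P_2$ comes from an isomorphism of the two lines, the latter is unique, so its graph is $G$-invariant and (\ref{central}) applies again. Otherwise $\bG^0=A_5$ acts on $H^0(\sO(1,1))$ by its irreducible representation of dimension $4$, and $\bG=S_5$ permutes the coordinates of the quadric $\sum x_i=\sum x_i^2=0$ in $\P^4$. The only involutions fixing curves are the transpositions. Twisting by the sign character if necessary, we can linearize $\sO(1,1)$ so that they have weight $-1$. So (\ref{choose}) gives type (I).

If $\bG\ne\bG^0$ and the $P_i$ are cyclic or dihedral, the model is of type (III).

It remains to treat $\bG=\bG^0$ with $P_1$, say, cyclic or dihedral. The second projection makes this a model of type (IV), and only admissibility is at issue. Let the mirrors be $M_1\times\P^1$ and $\P^1\times M_2$. Each $M_i$ is a $P_i$-invariant union of disjoint pairs of fixed points of elements of $N_i$. If some $N_i$ is trivial, apply (\ref{central}) with $K=Z$. If some $P_i$ preserves a pair of points containing $M_i$, this pair provides the two sections of an admissible model of type (IV).

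Otherwise both $N_i$ are noncyclic and $|M_1|\ge4$, so that $|P_1/N_1|\le2$. We claim that on each curve of $M_1\times\P^1$ at least four points are blown up in $\tilde S$, which contradicts (\ref{big}). If $P_2$ is platonic, then $N_2\supset A_4$, and the claim holds because every mirror becomes negative. If $P_2$ is dihedral, then $|M_2|\ge4$. All points of $M_1\times M_2$ are then blown up, since the $N_1\times N_2$-orbit of a point which is not would give a cycle of mirrors on $\tilde S$.

\medskip
\noindent{\bf The Case of the Other Conic Bundles}

If $S=\F_e$ with $e>0$, apply (\ref{central}) to the negative section. So we assume that $\pi:S\to\P^1$ has singular fibers. The two components of each of them are swapped by $G$. Hence $\Pic(S)^G$ is generated by $K_S$ and the fiber class $f$, and we can take $L=\sO_S$ or $\sO_S(f)$. By (\ref{local})(1), no component of a singular fiber is a mirror.

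Let $F\subset\bG$ be the kernel of the action on the base. A subgroup of index at most $2$ in $F$ acts diagonally at the node of a singular fiber, so $F$ is cyclic or dihedral. If $F=1$, apply (\ref{central}) with $K=Z$. Otherwise we are in one of the following three situations.

\smallskip
{\it (a) A nontrivial cyclic subgroup of $F$, normal in $\bG$, fixes two sections pointwise.} This always holds if $F$ has an element of order at least $3$, because its two fixed points on the generic fiber have different multipliers. The two sections are disjoint. Since the components of a singular fiber are swapped, each meets one section, and the sections are swapped too. Thus $\pi$ is exceptional and the model is of type (IV).

Suppose that there is a third horizontal mirror $C$. Its reflection is an involution swapping the sections, so $C$ is a bisection ramified over all singular fibers. As $C$ is rational, there are just two singular fibers. So $S$ is the toric del Pezzo surface of degree $6$. Let $T$ be its torus. The image of $\bG$ in $\Aut(T)$ lies in a group $(\Z/2)^2$ generated by two reflections, which fix one-parameter subgroups $T_1$ and $T_2$. Say $C\cap T$ is a coset of $T_1$. No mirror can meet $T$ in a coset of $T_2$, since it would cross $C$ at a point of $T$, against (\ref{local})(1). So a relatively minimal toric $G$-model of $T\to T/T_1$ is an admissible model of type (IV).

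\smallskip
{\it (b) $F=\Z/2$ fixes an irreducible bisection $C$.} The preimage $K$ of $F$ is central with two generators, as in the proof of (\ref{central}). If $C$ is not a mirror, $K$ is cyclic. If $\Delta=0$ and $C$ is a mirror, it is an invariant smooth rational curve. So (\ref{central}) applies in all cases.

\smallskip
{\it (c) $F=(\Z/2)^2$ and (a) does not hold.} Decomposing $\pi_*\sO(-K_S)$ into eigenbundles, we can write $S$ in a $\P^2$-bundle as
$$f_1x_1^2+f_2x_2^2+f_3x_3^2=0.$$
Here the $f_i$ are binary forms whose degrees $d_i$ have the same parity, and $f_1f_2f_3$ has no multiple root. The involutions of $F$ fix the bisections $C_i=(x_i=0)$. The curve $C_1$ is reducible only if $d_2=d_3=0$, which would give (a). So all $C_i$ are irreducible. Since $F$ fixes the nodes of the singular fibers, at most one $C_i$ is a mirror by (\ref{local})(1). If one is, it is invariant and (\ref{central}) applies. So for $\Delta=0$ we assume that none is.

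The quotient $S/F$ is a ruled surface $\F_e$, branched along three sections $D_i$ with $D_j\cdot D_k=d_i$ for $\{i,j,k\}=\{1,2,3\}$. The divisor $-K_S$ is the pullback of $-K_{\F_e}-\frac12\sum D_i$. Let $s$ be a section with $s^2=-e$. If $e>0$ and $s=D_i$, then $C_i$ is an invariant negative curve, and (\ref{big}) and (\ref{central}) apply. Otherwise the numbers $b_i=s\cdot D_i$ are nonnegative and $d_i=e+b_j+b_k$, so the $b_i$ have the same parity. Moreover
$$-2K_{\F_e}-\sum D_i\sim s+(4-e-b_1-b_2-b_3)f$$
is big, so $e+b_1+b_2+b_3\le3$. There are three possibilities, up to ordering.

\smallskip
$\bullet$ $e=1$ and $(b_i)=(2,0,0)$. Then $(d_i)=(1,3,3)$, so $G$ fixes the node of the fiber $f_1=0$. Apply (\ref{central}).

\smallskip
$\bullet$ $1\le e\le3$ and $(b_i)=(0,0,0)$. The preimage of $s$ consists of four disjoint sections, permuted simply transitively by $F$. We can normalize so that $f_1+f_2+f_3=0$ and the sections are $(\pm1,\pm1,1)$. Let $P$ be the image of $G$ on the base. Then $\bG\subset S_4\times P$. The kernel $N$ of $\bG\to S_4$ leaves invariant the cross-ratio $-f_1/f_2$ of the four sections, a function of degree $e\le3$. So $N$ is cyclic. As $P/N\subset S_3$, the group $P$ is cyclic or dihedral.

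Now embed $S_4$ in $\PGL_2(\C)$, let $G$ act on $\P^1\times\P^1$ through $S_4\times P$, and pull $L$ back from the second factor. Take a $P$-invariant pair of points, which we choose to be the fixed points of $N$ if $N\ne1$. With the first projection, it gives a model of type (IV) having no other horizontal mirrors. A subgroup $(\Z/p)^3$ with a fixed point on this model would contain a subgroup $(\Z/p)^2$ acting trivially on the second factor, and then some $C_i$ would be a mirror. So the model is admissible when $\Delta=0$.

\smallskip
$\bullet$ $e=0$ and $(b_i)=(1,1,1)$ or $(2,0,0)$. Then $S$ is a del Pezzo surface of degree $2$ or $4$, so the model is of type (II). Suppose that it has a mirror. This is a smooth fiber, so its reflection $g$ centralizes $F$, acts on $S/F=\P^1\times\P^1$ only through the base, and preserves each $D_i$. Since $D_i$ is the graph of a map of degree $b_i$, we must have $(b_i)=(2,0,0)$, and $g$ induces the covering involution $t\mapsto-t$ of the first map. So all mirrors lie over $t=0,\infty$.

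Say $g$ fixes the fiber over $0$. Here $(d_i)=(0,2,2)$, and $g$ is $(t,x)\mapsto(-t,x)$. In the chart at infinity $x_1$ is replaced by $x_1/t$, so $g$ acts on the fiber over $\infty$ as a nontrivial element of $F$. By (\ref{local})(1) that fiber is not a mirror. Hence the mirror is unique, and (\ref{central}) applies to it.

\begin{proof}[Proof of necessity in (\ref{main}) and (\ref{main2})]
We have found a standard model in every case, admissible if $\Delta=0$. This proves necessity in (\ref{main2}).

For (\ref{main}), run through the cases ignoring mirrors, and view $G$ as a group of automorphisms of $L$. The groups of (\ref{central}) are contained in groups of (1). On $\P^2$ with $L$ primitive we get $\GL_3(\C)$. On $\P^1\times\P^1$ we can twist $L$ by an invariant class divisible by $2$, so as to make it $\sO(1,1)$, $\sO(1,0)$, $\sO(0,1)$ or $\sO$. The first three give (1). The last occurs only in types (III) and (IV), and gives (2). All other models we found are del Pezzo surfaces of degree at most $6$ with $L=\sO_S$, or conic bundles as in (4) with $L=\sO_S$ or $\sO_S(f)$. They give (3) and (4).
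\end{proof}

\section{$\pi_1$ of Smooth Loci of Quotients of Cones}

We now realize the groups.

\begin{prop}\label{cone}
Let $S$ be a normal $G$-surface of Fano type with $S^{sm}$ simply connected. Let $L$ be a $G$-linearized class, primitive in $\Cl(S)$, such that $G$ acts faithfully on $L^\times$. Then $G=\preg(X,\Delta;x)$ for a three-dimensional singularity of klt type. If $G$ acts freely in codimension one on $L^\times$, we can take $\Delta=0$.
\end{prop}
\begin{proof}
We first make $L$ ample. Let $A$ be the pullback of an ample line bundle on $S/G$; all its weights are trivial. If $L$ is proportional to $A$, then $L$ or $-L$ is ample. Otherwise, let $i$ be the index of $\Z L+\Z A$ in its saturation. If $k$ is large and divisible by $i$, then $L+kA$ is ample. It is also primitive, because a prime dividing it would divide $i$, and hence $L$.

The cone $\tilde X={\rm Spec}\bigoplus_{k\ge0}H^0(S,\sO_S(kL))$ contains the $\C^*$-bundle $L^\times$ over $S^{sm}$, with complement of codimension at least $2$. By the Kummer sequence $c_1(L)$ is primitive in $H^2(S^{sm},\Z)$. So $L^\times$ is simply connected, and so is $\tilde X^{sm}$.

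Choose an invariant $\Theta$ such that $(S,\Theta)$ is klt and $-(K_S+\Theta)\sim_\Q\epsilon L$ with $\epsilon>0$. The cone over $(S,\Theta)$ polarized by a Cartier multiple of $L$ is klt \cite[Lemma 3.1]{kollar}, and $\tilde X$ is a cover of it which is \'etale in codimension one. Put $X=\tilde X/G$, let $x$ be the image of the vertex, and let $\Delta$ be the branch divisor with its standard coefficients. By \cite[5.20]{kollarmori}, $(X,\Delta;x)$ is of klt type. Its regional fundamental group is $G$, since $\tilde X^{sm}$ is simply connected. Finally, $\Delta=0$ if the action is free in codimension one.
\end{proof}

\begin{prop}\label{realize}
A group with a standard model is $\preg(X,\Delta;x)$ for a three-dimensional singularity of klt type. If the model is admissible, we can take $\Delta=0$.
\end{prop}
\begin{proof}
For type (I) apply (\ref{cone}) directly. For the other types it suffices to find a birational $G$-surface $S'$ of Fano type, with simply connected smooth locus, which satisfies the assumption of (\ref{choose}) and has no mirrors in the admissible case.

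\smallskip
{\it Type} (II). Take $S'=S$. The class $K_S$ is primitive.

\smallskip
{\it Type} (III). Let $S'$ be the toric surface obtained by adding the rays $(\pm1,\pm m)$ and $(\pm m,\pm1)$, and let $E$ be the sum of the new curves. Its smooth locus contains $S$ minus four points, so it is simply connected. Each new ray is congruent to an old one modulo every $p\mid m$. So the corresponding curves are fixed by the same elements of order $p$, and no mirror appears. The class $K_{S'}$ is the pullback of $K_S$ plus $mE$. It is not divisible by any odd prime, nor by $2$ if $m$ is odd. If $m$ is even, take $L_2=E$.

\smallskip
{\it Type} (IV). We modify $S$ in three steps. If we allow $\Delta\ne0$, we omit Step (1) and the contraction in Step (3).

\noindent Step (1): we make each fiber contain a component of multiplicity one which is not a mirror. Only finitely many fibers contain mirrors. Let $y$ be the point where such a fiber meets $s_0$. Its stabilizer is abelian, and acts diagonally on the tangents to $s_0$ and to the fiber. Blow up $y$, then the point of $s_0$ on the exceptional curve, and so on, equivariantly. The $j$-th exceptional curve has multiplicity one in its fiber. It is fixed pointwise by the elements with eigenvalues $(\lambda,\lambda^j)$. By (\ref{local})(1), for each $p\mid m$ it can be a $p$-mirror for at most one residue class of $j$ modulo $p$. So for some $j$ it is not a mirror.

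\noindent Step (2): we blow up at least two orbits of general points on each of the two sections. Call the result $S_1$. As all our centers lie on the sections, the relation $K+s_0+s_\infty\sim-2f$ persists. So
$$-(K_{S_1}+(1-\epsilon)(s_0+s_\infty))\equiv2f+\epsilon(s_0+s_\infty)$$
is nef and big for small $\epsilon>0$, and $S_1$ is of Fano type. No curve created in this step is fixed pointwise by a nontrivial element of $\bG$.

\noindent Step (3): we contract the mirrors. Those in fibers span a negative definite lattice, by Step (1). If enough orbits were blown up in Step (2), this remains true after adding $s_0$ and $s_\infty$. Nef divisors on $S_1$ are semiample, so there is an equivariant contraction $S_1\to S'$ of exactly the mirrors, with $S'$ projective and of Fano type.

Let $U\subset S_1$ be the complement of the two sections and the contracted curves. It is an open subset of $(S')^{sm}$. The general fiber of $U\to\P^1$ is $\C^*$, and every fiber has a reduced component. So $\pi_1(U)$ is generated by a loop in the general fiber \cite[Lemma 1.5]{nori}. This loop is the vanishing cycle of a node created in Step (2). Hence $U$ and $(S')^{sm}$ are simply connected.

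Finally, let $e_1,e_2$ be exceptional curves from Step (2) which meet $s_0$ and belong to different orbits, and let $E$ be the orbit of $e_1$. Intersection with $e_2-e_1$ vanishes on all contracted curves and takes the value $1$ on $E$. So $E$ is primitive in $\Cl(S')$, and its weights are trivial. For each prime $p$, we can therefore take $L_p$ to be $K_{S'}$ or $K_{S'}+E$.
\end{proof}

\begin{proof}[Proof of sufficiency in (\ref{main}) and (\ref{main2})]
For (\ref{main2}) this is (\ref{realize}). In (\ref{main}), a finite subgroup of a group in (1) has a model of type (I). For (2) it has a model of type (IV) or (III), and for (3) and (4) one of type (II) or (IV). Note that the two sections of an exceptional conic bundle are its only negative sections, so they form an invariant pair.
\end{proof}

\begin{proof}[Proof of (\ref{perfect})]
The nontrivial finite perfect subgroups of $\GL_3(\C)$ are the first four groups. The groups $\GO_4(\C)$ and $\GL_2(\C)\times\PGL_2(\C)$ add the last two. A perfect group with a model of type (IV) preserves each section, so it is a central extension of a subgroup of $\PGL_2(\C)$. Type (III) gives solvable groups. By \cite[Section 6]{dol}, the only nontrivial perfect groups acting faithfully on del Pezzo surfaces of degree at most $6$ are $A_5$ and $\PSL_2(\F_7)$, and the del Pezzo conic bundles in (\ref{main})(4) have solvable automorphism groups. So nothing else occurs.

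The first five groups lie in $\SL_3(\C)$ or $\SO_4(\C)$. They preserve a volume form on $\C^3$ or on the quadric cone, so they act freely in codimension one. A standard model of $\SL_2(\F_5)\times A_5$ must be $\P^1\times\P^1$ with $\bG=A_5\times A_5$ and $m=2$. This can only be of type (I), and the involutions of the second factor give mirrors. So it is not admissible.
\end{proof}

\begin{rem}\label{last}
The cones in (\ref{cone}) are $\Q$-Gorenstein when $L$ is proportional to $K_S$, but not in general. If one requires $K_X+\Delta$ itself to be $\Q$-Cartier, our theorems still give necessary conditions, and we do not claim that they remain sufficient.
\begin{q}
Which groups in {\rm (\ref{main2})} are realized with $K_X$ $\Q$-Cartier, and which by isolated singularities?
\end{q}
\end{rem}

\begin{thebibliography}{BFMS22}

\bibitem[Bra21]{braun} L. Braun, {\it The local fundamental group of a Kawamata log terminal singularity is finite}, Invent. Math. 226 (2021).

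\bibitem[BFMS22]{bfms} L. Braun, S. Filipazzi, J. Moraga, R. Svaldi, {\it The Jordan property for local fundamental groups}, Geom. Topol. 26 (2022).

\bibitem[BM21]{bm} L. Braun, J. Moraga, {\it Iteration of Cox rings of klt singularities}, arXiv:2103.13524.

\bibitem[Bri68]{Br} E. Brieskorn, {\it Rationale Singularit\"aten komplexer Fl\"achen}, Invent. Math. 4 (1968).

\bibitem[DI09]{dol} I. Dolgachev, V. Iskovskikh, {\it Finite subgroups of the plane Cremona group}, in: Algebra, arithmetic, and geometry, Vol. I, Progr. Math. 269, Birkh\"auser, 2009.

\bibitem[FM23]{fm} F. Figueroa, J. Moraga, {\it Fundamental groups of low-dimensional lc singularities}, arXiv:2302.11790.

\bibitem[GLM23]{glm} C. Gachet, Z. Liu, J. Moraga, {\it Fundamental groups of log Calabi--Yau surfaces}, preprint, 2023.

\bibitem[Kol13]{kollar} J. Koll\'ar, {\it Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

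\bibitem[KM98]{kollarmori} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KZ24]{kz} J. Koll\'ar, Z. Zhuang, {\it Essential dimension of isogenies}, arXiv:2402.15362.

\bibitem[LX20]{lx} C. Li, C. Xu, {\it Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. 22 (2020).

\bibitem[Mor22]{moraga} J. Moraga, {\it Coregularity of Fano varieties}, arXiv:2206.10834.

\bibitem[Nor83]{nori} M. Nori, {\it Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983).

\bibitem[TX17]{tx} Z. Tian, C. Xu, {\it Finiteness of fundamental groups}, Compos. Math. 153 (2017).

\bibitem[Xu09]{xu} C. Xu, {\it Notes on $\pi_1$ of smooth loci of log del Pezzo surfaces}, Michigan Math. J. 58 (2009).

\bibitem[Xu14]{xu2} C. Xu, {\it Finiteness of algebraic fundamental groups}, Compos. Math. 150 (2014).

\end{thebibliography}

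\end{document}
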